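\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\QH}{\boldsymbol{G}(\mathbb H)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
The positive solutions of $-\triangle u+\lambda u=u^q$ on a compact quaternionic contact Einstein manifold of positive scalar curvature are determined for all $q>1$ up to the critical exponent and all $\lambda$ up to the sharp threshold of the sphere. The uniqueness theorem for the quaternionic contact Yamabe equation is a corner of this range. In dimensions above seven the Einstein condition can be replaced by the Lichnerowicz-type curvature bound when $q$ is below an explicit exponent. We show that, unlike in Riemannian geometry, this is impossible near the critical exponent.
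\end{abstract}

\title[Sharp uniqueness for qc Yamabe type equations]{Sharp uniqueness theorems for Yamabe type equations on quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Quaternionic contact (qc) geometry, introduced by Biquard \cite{Biq}, is modelled on the boundary of the quaternionic hyperbolic space. A qc manifold $(M^{4n+3},\eta)$ carries a distribution $H$ of rank $4n$ with a quaternionic Hermitian metric $g$, a canonical connection and a sub-Laplacian $\triangle$. It is called qc-Einstein if the horizontal Ricci tensor is a multiple of $g$. The unit sphere, and more generally every 3-Sasakian manifold, is qc-Einstein with qc-scalar curvature $Scal=16n(n+2)$.

We study the equation
\begin{equation}\label{eq}
-\triangle u+\lambda u=u^q,\qquad u>0 .
\end{equation}
Let $Q=4n+6$ be the homogeneous dimension, $q^*=\frac{Q+2}{Q-2}=\frac{n+2}{n+1}$ and $\lambda^*=4n(n+1)$. If $Scal=16n(n+2)$ and $(q,\lambda)=(q^*,\lambda^*)$, then \eqref{eq} is the qc Yamabe equation: it says that $u^{q^*-1}\eta$ has constant qc-scalar curvature. On the sphere it has the \emph{standard solutions}
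\begin{equation}\label{std}
u=\Big(\frac{\lambda^*(1-r^2)}{|1-r\zeta_{n+1}|^2}\Big)^{(Q-2)/4},\qquad 0\le r<1,
\end{equation}
and their images under the isometries preserving $H$. Here $\zeta_{n+1}$ is the last quaternionic coordinate. These are the solutions produced by the conformal qc automorphisms.

Ivanov, Minchev and Vassilev proved in \cite[Theorem 1.1]{IMV1} that there are no other solutions on $S^7$. They later found the minimizers in all dimensions \cite{IMV2}, and all solutions on compact locally 3-Sasakian manifolds \cite{IMV3}. Recently Li and Shi \cite{LS} treated entire solutions on the quaternionic Heisenberg group without an energy condition, and Lin \cite{L} classified the finite energy solutions on the octonionic group. All these results concern the single pair $(q^*,\lambda^*)$. Our first theorem covers a two-parameter region which has this pair as a corner.

\begin{thrm}\label{t:main}
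Let $(M^{4n+3},\eta)$, $n\ge1$, be a compact qc-Einstein manifold with $Scal=16n(n+2)$, and let
\begin{equation}\label{range}
1<q\le q^*,\qquad 0<\lambda\le\frac{4n}{q-1}.
\end{equation}
Every solution of \eqref{eq} is constant, except when $(q,\lambda)=(q^*,\lambda^*)$ and $M$ is the unit sphere. In that case the solutions are the standard ones.

The same holds on the octonionic sphere $S^{15}\subset\mathbb O^2$, with $4n$ replaced by $8$, $Q=22$, $q^*=6/5$, $\lambda^*=40$, and the last octonionic coordinate in \eqref{std}.

On each of these spheres the bound on $\lambda$ is optimal for every $q<q^*$: for all larger $\lambda$ there is a non-constant solution.
\end{thrm}

The Riemannian model of Theorem~\ref{t:main} is due to Gidas and Spruck \cite{GS} and to Bidaut-V\'eron and V\'eron \cite{BV}. Its analogue on torsion-free CR manifolds was conjectured by X.~Wang, who proved the critical case \cite{W}, and was established by Ma, Ou and Wu \cite{MOW}.

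The theorem of \cite{BV} does not need an Einstein metric. It holds, up to and including the critical exponent, under the Ricci lower bound of Lichnerowicz' eigenvalue estimate. The qc form of that bound was found by Ivanov, Petkov and Vassilev \cite{IPV1}. For $n\ge2$ they showed that the first positive eigenvalue of $-\triangle$ is at least $4n$ provided
\begin{equation}\label{lich}
\mathcal L:=Ric+\frac{2(4n+5)}{2n+1}\,T^0+\frac{6(2n^2+5n-1)}{(n-1)(2n+1)}\,U\ \ge\ 4(n+2)\,g ,
\end{equation}
where $T^0$ and $U$ are the components of the torsion. The manifolds of Theorem~\ref{t:main} satisfy \eqref{lich} with equality. One would therefore expect \eqref{lich} to imply uniqueness in the range \eqref{range}. The next two theorems show that this is true for most exponents, but not for all.

\begin{thrm}\label{t:lich}
Let $(M^{4n+3},\eta)$, $n\ge2$, be a compact qc manifold satisfying \eqref{lich}. If
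\[
1<q<q_n:=1+\frac{16n+5}{16n^2+24n+11},\qquad 0<\lambda\le\frac{4n}{q-1},
\]
then every solution of \eqref{eq} is constant.
\end{thrm}

For comparison, $1/(q^*-1)=n+1$ and $1/(q_n-1)<n+\frac43$.

\begin{thrm}\label{t:counter}
Let $n\ge2$ and let $\eta_0$ be the standard structure on $S^{4n+3}$. There is a smooth function $\Psi$ such that, for every small $\varepsilon>0$, the structure $\eta_\varepsilon=e^{\varepsilon\Psi}\eta_0$ satisfies \eqref{lich} with strict inequality, while \eqref{eq} has a non-constant solution on $(S^{4n+3},\eta_\varepsilon)$ for all $(q,\lambda)$ in a neighbourhood of $(q^*,\lambda^*)$ depending on $\varepsilon$.
\end{thrm}

Such a neighbourhood contains pairs with $q<q^*$ and $\lambda<4n/(q-1)$. We do not determine the exponent in $[q_n,q^*)$ at which uniqueness under \eqref{lich} breaks down, and we do not treat non-Einstein structures in dimension seven.

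\begin{cor}\label{c:sob}
Normalize the volume of $M^{4n+3}$ to be one. The inequality
\[
\|u\|_{q+1}^2\le\|u\|_2^2+\frac{q-1}{4n}\,\|\nabla u\|_2^2
\]
holds for $1<q\le q^*$ on the qc manifolds of Theorem~\ref{t:main}, and for $1<q\le q_n$ on those of Theorem~\ref{t:lich}. The constant is optimal on the sphere.
\end{cor}

Theorem~\ref{t:main} rests on one divergence formula, Theorem~\ref{t:div}, valid for all $q$ and $\lambda$ and in both geometries. Its vector field is modelled on that of Jerison and Lee \cite{JL}. Quaternionic formulas for the critical equation are in \cite{IMV1,IMV3,LS}, and the use of the Jerison--Lee formula below the critical exponent goes back to Ma and Ou \cite{MO}. The proof of Theorem~\ref{t:lich} combines the scheme of \cite{GS,BV}, adapted to the Heisenberg group by Xu \cite{X}, with an identity from \cite{IPV2}.

For Theorem~\ref{t:counter} we start from a conical deformation of the flat structure. Its linearized tensor $\mathcal L$ is non-negative and has one null direction. The component of $\mathcal L$ in this direction is an elliptic operator whose invariant measure is much smaller than the Haar measure near the center of the group. This makes room for a perturbation that keeps the curvature bound and traps a concentrated solution.

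\medskip
\textbf{Organization of the paper.} Section~\ref{s:qc} collects the commutation formulas. The function $\Psi$ is constructed in Section~\ref{s:conf}. Section~\ref{s:div}, which is independent of Section~\ref{s:conf}, contains the divergence formulas. The theorems are proved in Section~\ref{s:proofs}.

\begin{conv}
Manifolds are connected and without boundary, and solutions are smooth. The letters $X,Y$ denote horizontal vectors, and we sum over a repeated orthonormal basis $e_\alpha$ of $H$. Gradients are horizontal, and $\nabla^*$ is the horizontal divergence, so that $\triangle=\nabla^*\nabla$. Bilinear forms on $H$ are identified with endomorphisms through $g=\ip{\cdot}{\cdot}$.
\end{conv}

\section{Quaternionic contact manifolds}\label{s:qc}

We use the conventions of \cite{IMV,IMV1}, where the facts in this paragraph can be found. Locally $H$ is the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$, and $d\eta_s(X,Y)=2g(I_sX,Y)$, where $I_1,I_2,I_3$ satisfy the quaternion relations. The Reeb fields $\xi_s$ span the vertical space $V$; in dimension seven their existence is part of the definition. The Biquard connection $\nabla$ preserves $H$, $V$, $g$ and the map $\xi_s\mapsto I_s$. Its torsion satisfies
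\[
T(X,Y)=2\sum_sg(I_sX,Y)\xi_s,\qquad T(\xi_s,X)=T^0_{\xi_s}X+I_sUX .
\]
Here $T^0_{\xi_s}$ is symmetric and anticommutes with $I_s$, while $U$ is symmetric and commutes with every $I_s$. With $T^0=\sum_sT^0_{\xi_s}I_s$ and $\sigma=Scal/(8n(n+2))$,
\begin{equation}\label{ric}
Ric=(2n+2)T^0+(4n+10)U+2(n+2)\sigma g .
\end{equation}
The structure is qc-Einstein exactly when $T^0=U=0$. If also $\sigma=2$, it is locally 3-Sasakian. On a compact qc manifold the integral of a horizontal divergence is zero.

By \eqref{ric}, the tensor in \eqref{lich} is
\begin{equation}\label{L}
\mathcal L=2(n+2)\Big[\sigma g+\frac{2n+3}{2n+1}T^0+\frac{2(2n-1)(n+2)}{(2n+1)(n-1)}U\Big].
\end{equation}

\subsection{The Hessian and the Ricci identities}
For a function $\phi$ put
\[
p=\nabla\phi,\quad P=|p|^2,\quad t_s=\xi_s\phi,\quad I_t=\sum_st_sI_s,\quad b=\sum_sI_s\nabla t_s .
\]
We regard $t=(t_s)$ as a section of $V$ and differentiate it covariantly, so $\nabla t_s=\nabla^2\phi(\cdot,\xi_s)$. If $S$ is the symmetric part of the horizontal Hessian, then
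\begin{equation}\label{hess}
\nabla_Xp=SX-I_tX .
\end{equation}
There is an orthogonal decomposition $S=S_{[-1]}+B+\frac{\triangle\phi}{4n}g$, in which $B$ is the trace-free part of $S_{[3]}=\frac14(S-\sum_sI_sSI_s)$.

The Ricci identity gives
\[
\nabla^3\phi(e_\alpha,X,e_\alpha)=\Big\langle\nabla\triangle\phi+Ric\,p-2\sum_sI_s\nabla_{\xi_s}p,\ X\Big\rangle .
\]
By \eqref{hess} the left side is $\ip{\nabla^*S+b}{X}$. The formula for $T(\xi_s,X)$ gives $\sum_sI_s\nabla_{\xi_s}p=b+T^0p-3Up$. Hence
\begin{equation}\label{divS}
\nabla^*S=\nabla\triangle\phi+(Ric-2T^0+6U)p-3b .
\end{equation}
For $n\ge2$ we also use the formula of \cite{IPV2} expressing $\nabla^*B$ through the $P$-form of $\phi$. In our notation it reads
\begin{equation}\label{divB}
\nabla^*B=(n-1)\Big(\frac1{4n}\nabla\triangle\phi+b-\sigma p+T^0p\Big)-2(n-2)Up .
\end{equation}
Eliminating $b$ from \eqref{divS} and \eqref{divB}, and using \eqref{ric} and \eqref{L}, we get
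\begin{equation}\label{divSS}
\nabla^*\Big(S_{[-1]}+\frac{n+2}{n-1}B\Big)=\frac{2n+1}{2n}\Big(\nabla\triangle\phi+\frac n{n+2}\mathcal Lp\Big).
\end{equation}

\subsection{The qc-Einstein case and the octonionic sphere}\label{ss:einstein}
Let $M$ be one of the manifolds of Theorem~\ref{t:main}. Write $m$ and $k$ for the ranks of $H$ and $V$, so that $(m,k)$ is $(4n,3)$ or $(8,7)$, and $Q=m+2k$. We shall need only the following facts.

The skew endomorphisms $I_1,\dots,I_k$ satisfy $I_rI_s+I_sI_r=-2\delta_{rs}$, and $\xi_s\mapsto I_s$ is parallel along $H$. The span of $X,I_1X,\dots,I_kX$ is invariant under every $I_s$. Besides \eqref{hess}, we have
\begin{equation}\label{comm}
\nabla^*S=\nabla\triangle\phi+(m+3k-1)p-3b,\qquad \nabla_{\xi_s}p=\nabla t_s,\qquad \triangle t_s=\xi_s\triangle\phi .
\end{equation}

In the qc case the first two formulas follow from $T^0=U=0$. The third holds because the Reeb fields of a local 3-Sasakian structure are parallel along $H$, and their flows preserve $H$ and the metric.

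On $S^{15}$ let $V$ be tangent to the totally geodesic fibres of the Hopf map onto $S^8(\frac12)$, let $H=V^\perp$, and let $\nabla$ be the Bott connection, see \cite{BGRV}. Its torsion satisfies $T(X,Y)=2\sum_sg(I_sX,Y)\xi_s$ for a Clifford system $I_s$, and $T(\xi_s,X)=0$. Moreover $R(\xi_s,X)Y=0$, and the horizontal Ricci tensor is that of the base, namely $28g$. The torsion is parallel along $H$ by O'Neill's equations, since the sphere has constant curvature. The Ricci identities now give \eqref{comm} as above. The span of $X,I_1X,\dots,I_7X$ is all of $H$ if $X\neq0$, and $\nabla^*$ agrees with the Riemannian divergence on horizontal fields.

\section{Conformal transformations}\label{s:conf}

In this section $n\ge2$. Let $\eta_\varepsilon=e^{\varepsilon\Psi}\eta_0$ on the sphere. The transformation laws of \cite[Section 3]{IMV1}, with $2h=e^{-\varepsilon\Psi}$, give up to $O(\varepsilon^2)$
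\begin{equation}\label{var}
T^0_\varepsilon=-\varepsilon S_{[-1]},\qquad U_\varepsilon=-\frac\varepsilon2B,\qquad Scal_\varepsilon=16n(n+2)-4(n+2)\varepsilon(\triangle\Psi+4n\Psi),
\end{equation}
where $S_{[-1]}$ and $B$ are formed from $\Psi$. By \eqref{L},
\begin{gather}
\mathcal L_\varepsilon-4(n+2)g_\varepsilon=2(n+2)\,\varepsilon\,(\mathcal A\Psi-2\Psi g)+O(\varepsilon^2),\label{varL}\\
\mathcal A\Psi:=-\frac{\triangle\Psi}{2n}\,g-\frac{2n+3}{2n+1}S_{[-1]}-\frac{(2n-1)(n+2)}{(2n+1)(n-1)}B .\notag
\end{gather}

Let $\triangle_0$ and $\mathcal A_0$ be the corresponding operators of the flat structure $\Theta$ on the quaternionic Heisenberg group $\QH=\mathbb H^n\times\mathrm{Im}\,\mathbb H$, and let $dH$ be the Haar measure. For a point $(x,\omega)$ put
\[
\rho=|x|^2,\qquad R=(\rho^2+|\omega|^2)^{1/2},\qquad y=\log R .
\]
We call a function \emph{invariant} if it depends only on $\rho$ and $|\omega|$. The functions
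\[
W_\tau=\Big(\frac{16n(n+1)\tau^2}{(\tau^2+\rho)^2+|\omega|^2}\Big)^{n+1},\qquad\tau>0,
\]
satisfy $-\triangle_0W_\tau=W_\tau^{q^*}$ and $\int W_\tau^2\,dH=C\tau^2$.

The Cayley transform identifies the punctured sphere with $\QH$. Up to a rotation of the triple, it identifies $\eta_0$ with $e^{\phi_0}\Theta$, where $e^{\phi_0}=4/((1+\rho)^2+|\omega|^2)$. Up to a constant the volume form of the sphere is $dv=e^{(2n+3)\phi_0}dH$. The functions $V_\tau=e^{-(n+1)\phi_0}W_\tau$ are standard solutions, and they are non-constant for $\tau\ne1$. Our aim is the following result.

\begin{prop}\label{p:Psi}
There are a smooth invariant function $\Psi$ on $S^{4n+3}$ and a number $0<\ell<\frac12$ such that $\mathcal A\Psi-2\Psi g>0$ everywhere, and the function
\[
\mathcal F(\tau)=-\int(\triangle\Psi+4n\Psi)V_\tau^2\,dv
\]
satisfies $\mathcal F(\ell)>\max\{\mathcal F(\ell/2),\mathcal F(2\ell)\}$.
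\end{prop}

We first work on the group. For $x\ne0$ the gradients of the four functions $(\rho,\omega)$ are orthogonal, have length $2|x|$, and span the quaternionic line $\mathbb Hx$. We use them to identify $\mathbb Hx$ with $\mathbb R^4$. The unit vector $e$ in the direction of $\nabla R$ then corresponds to $\partial_R$.

\begin{lemma}\label{l:A0}
Let $\psi=\psi(\rho,\omega)$, and let $D^2\psi$ and $\Delta_4\psi$ be its Euclidean Hessian and Laplacian in $\mathbb R^4$. Then $\mathcal A_0\psi$ preserves $\mathbb Hx$, and
\begin{equation}\label{A0}
\mathcal A_0\psi=\begin{cases}
-4\psi_\rho-\dfrac{4\rho}{2n+1}\big((2n+3)D^2\psi+\Delta_4\psi\big)&\text{on }\mathbb Hx,\\[2ex]
-4\psi_\rho-\dfrac{2n-5}{(2n+1)(n-1)}\,\rho\,\Delta_4\psi&\text{on }(\mathbb Hx)^\perp .
\end{cases}
\end{equation}
Regard $\psi$ as a function on $\mathbb R^{2n+5}=\mathbb R^{2n+2}\times\mathbb R^3$, with $\rho$ the radius in the first factor. In polar coordinates on this space,
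\begin{equation}\label{K}
\mathcal A_0\psi(e,e)=-\frac{4\rho}{(2n+1)R^2}\,\mathcal K\psi,\qquad \mathcal K=(2n+4)\partial_y^2+\Delta_{S^{2n+4}} .
\end{equation}
\end{lemma}

\begin{proof}
The symmetrized horizontal Hessians of $\rho$ and $\omega$ are $2g$ and $0$. Hence $S=2\psi_\rho g+4\rho D^2\psi$, where $D^2\psi$ is extended by zero on $(\mathbb Hx)^\perp$. Put $h=\rho\Delta_4\psi$. Then $\triangle_0\psi=8n\psi_\rho+4h$. On $\mathbb Hx$ we have $S_{[-1]}=4\rho D^2\psi-h$ and $B=\frac{n-1}nh$. On the complement $S_{[-1]}=0$ and $B=-h/n$. Substitution gives \eqref{A0}.

The operator $\Delta_4+\frac{2n+1}\rho\partial_\rho$ is the Laplacian of $\mathbb R^{2n+5}$, which equals $R^{-2}(\partial_y^2+(2n+3)\partial_y+\Delta_{S^{2n+4}})$. Adding $(2n+3)\partial_R^2=(2n+3)R^{-2}(\partial_y^2-\partial_y)$ gives \eqref{K}.
\end{proof}

For a function $\psi$ on the group, set
\[
F_\psi(\tau)=-\int\psi\,\triangle_0(W_\tau^2)\,dH .
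\]

\begin{lemma}\label{l:bump}
There are smooth invariant functions $\chi_j$ on $\QH$, supported in $\{|y|<1\}$, such that $\mathcal K\chi_j\le R^{-2}$, the tensor $\rho^{-1}\mathcal A_0\chi_j$ is bounded for each $j$, and
\[
F_{\chi_j}(1)-F_{\chi_j}(\tau)\to+\infty\quad\text{as }j\to\infty,\qquad\tau=\tfrac12,\ 2 .
\]
\end{lemma}

\begin{proof}
The operator $\mathcal K$ is the Laplacian of a product metric on $\mathbb R\times S^{2n+4}$. The two-sphere $\Sigma=\{\rho=0,\ |\omega|=1\}$ has codimension $2n+3$ in this cylinder. Let $N>0$ be the Dirichlet Green potential in $\{|y|<2\}$ of the uniform measure on $\Sigma$. It is invariant, and $\mathcal KN=0$ off $\Sigma$. Integrating the local lower bound for the Green function over $\Sigma$ gives
\[
N\ge c\,(\rho^2+y^2)^{-(2n+1)/2}\quad\text{near }\Sigma .
\]
On invariant functions the Haar measure is comparable near $\Sigma$ to $\rho^{2n-1}d\rho\,dy$. Therefore the integral of $N\,dH$ over a neighbourhood of $\Sigma$ is infinite.

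Let $\theta_j$ be smooth, concave and non-decreasing, equal to the identity on $[0,j]$ and constant on $[j+1,\infty)$. Then $\theta_j(N)$ is smooth and $\mathcal K\theta_j(N)\le0$. Let $\chi(y)\ge0$ be a cut-off function, supported in $(-1,1)$ and equal to a positive constant near $0$. Put $\chi_j=\chi\,\theta_j(N)$. Near $y=0$ we have $\mathcal K\chi_j\le0$, and elsewhere $\chi_j$ does not depend on $j$ once $j$ is large. After multiplying $\chi$ by a small constant we thus have $\mathcal K\chi_j\le R^{-2}$ for all large $j$. Since $\chi_j$ is a smooth function of $(\rho^2,\omega)$, it is smooth on $\QH$, and $\rho^{-1}\mathcal A_0\chi_j$ is bounded by \eqref{A0}.

The masses $\mu_j=\int\chi_j\,dH$ tend to infinity, while the mass outside any neighbourhood of $\Sigma$ stays bounded. On $\Sigma$ we have $\nabla W_\tau=0$, because $x=0$ there. Hence
\[
\mu_j^{-1}F_{\chi_j}(\tau)\ \longrightarrow\ -\triangle_0(W_\tau^2)\big|_\Sigma=2W_\tau^{q^*+1}\big|_\Sigma=C\Big(\frac{\tau^2}{1+\tau^4}\Big)^{2n+3},\qquad C>0 .
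\]
The limit has a strict maximum at $\tau=1$.
\end{proof}

\begin{lemma}\label{l:flat}
For suitable $j$ and $\kappa>0$, the function $\psi=-\frac12\log(\kappa+R^2)+\kappa\chi_j$ satisfies $\mathcal A_0\psi\ge0$ on $\QH$ and $F_\psi(1)>\max\{F_\psi(\frac12),F_\psi(2)\}$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=\frac12\log(\kappa+e^{2y})$. By scaling, and since $\int\triangle_0(W_\tau^2)\,dH=0$, the function $F_{\log R}$ is constant. Also $|\varphi-\log R|\le\kappa/(2R^2)$, and $R^{-2}$ is locally integrable. So on $[\frac12,2]$ the function $F_\varphi$ differs from a constant by at most $C_0\kappa$, where $C_0$ depends only on $n$. Fix $j$ so that both differences in Lemma~\ref{l:bump} exceed $2C_0$. The claim about $F_\psi$ then holds for every $\kappa>0$.

By \eqref{A0}, the tensor $\rho^{-1}R^2\mathcal A_0(-\varphi)$ has the eigenvalues
\[
\frac{8(n+2)}{2n+1}\varphi'',\qquad \frac{4\big(\varphi''+(4n+6)\varphi'\big)}{2n+1},\qquad 4\varphi'+\frac{(2n-5)(\varphi''+2\varphi')}{(2n+1)(n-1)}
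\]
on $\mathbb Re$, on $\mathbb Hx\cap e^\perp$ and on $(\mathbb Hx)^\perp$, respectively. Since $0<\varphi''\le2\varphi'$, the first is positive and the other two are at least $3\varphi'$. This proves $\mathcal A_0\psi\ge0$ for $|y|\ge1$.

For $|y|\le1$ we have $\varphi'=1+O(\kappa)$ and $\varphi''=2\kappa R^{-2}+O(\kappa^2)$. By \eqref{K}, the $(e,e)$ entry of $\rho^{-1}R^2\mathcal A_0\psi$ is at least
\[
\frac{4(4n+7)}{2n+1}\,\kappa R^{-2}-O(\kappa^2).
\]
The block on $e^\perp$ is at least $3-O(\kappa)$, and the mixed entries are $O(\kappa)$, uniformly in $\rho>0$. So the tensor is positive definite when $\kappa$ is small. The inequality at $\rho=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Psi}]
Take $\psi$ from Lemma~\ref{l:flat}, and for small $\ell$ put
\[
\psi_\ell(\rho,\omega)=\psi(\rho/\ell^2,\omega/\ell^2)-2\log\ell=-\tfrac12\log(\kappa\ell^4+R^2)+\kappa\chi_j(\rho/\ell^2,\omega/\ell^2).
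\]
Then $\mathcal A_0\psi_\ell\ge0$ and $F_{\psi_\ell}(\ell\tau)=F_\psi(\tau)$. The following bounds are uniform in $\ell$. We have $|\nabla\psi_\ell|\le C|x|/R$ everywhere and $|\psi_\ell|\le C|\log\ell|$ on $\{R\le2\}$. Moreover $\psi_\ell$ is bounded in $C^2$ on $\{1\le R\le2\}$, and $\triangle_0\psi_\ell$ is bounded on $\{R\ge1\}$.

Let $\zeta(R)$ be a cut-off function equal to $1$ for $R\le1$ and to $0$ for $R\ge2$. On horizontal vectors the Biquard connections of $\eta_0$ and $\Theta$ differ by a tensor linear in $\nabla\phi_0$, see \cite[Section 5]{IMV}. Also $|\nabla\phi_0||\nabla\psi_\ell|\le C\rho/R\le C$. Therefore $\mathcal A(\zeta\psi_\ell)\ge-Cg$ on the sphere. For a large constant $C_1$, independent of $\ell$, the function
\[
\Psi=\zeta\psi_\ell-C_1|\log\ell|
\]
thus satisfies $\mathcal A\Psi-2\Psi g>0$. The same bounds give
\[
e^{\phi_0}(\triangle\Psi+4n\Psi)=\triangle_0\psi_\ell+O(|\log\ell|)
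\]
uniformly on $\QH$. As $V_\tau^2dv=e^{\phi_0}W_\tau^2dH$, we obtain $\mathcal F(\ell\tau)=F_\psi(\tau)+O(\ell^2|\log\ell|)$ for $\frac12\le\tau\le2$. It remains to fix $\ell$ small enough.
\end{proof}

\section{Divergence formulas}\label{s:div}

Let $u$ solve \eqref{eq}. Put $a=1/(q-1)$ and $u=e^{a\phi}$, and use the notation of Section~\ref{s:qc} for this $\phi$. With
\[
\nu=1-\frac{\lambda}{ma},\qquad w=\nu+\frac{e^\phi}{ma},\qquad z=w-1,\qquad \delta=a-\frac{m+2k-2}4,
\]
the equation becomes
\begin{equation}\label{eqphi}
\triangle\phi=-mz-aP,\qquad dw=(w-\nu)\,d\phi .
\end{equation}
The range \eqref{range} is given by $\delta\ge0$ and $0\le\nu<1$; there $w>0$. The pair $(q^*,\lambda^*)$ corresponds to $\delta=\nu=0$. For a horizontal field $Z$ we write
\[
\nabla^*_\beta Z=e^{-\beta\phi}\nabla^*(e^{\beta\phi}Z)=\nabla^*Z+\beta\ip pZ .
\]

\subsection{The Einstein case}
Here $M$ is as in Section~\ref{ss:einstein} and $\beta=2a-1$. Define
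\begin{gather*}
\gamma=z+\tfrac14P,\qquad f=\gamma+2,\qquad \Pi=p\otimes p+\sum_sI_sp\otimes I_sp,\\
E=S-p\otimes p+\tfrac12\Pi+\gamma g,\qquad G_s=\nabla t_s-t_sp+\tfrac12I_s(fp-I_tp).
\end{gather*}
The endomorphism $\Pi$ is $P$ times the projection onto the span of $p,I_1p,\dots,I_kp$, so it commutes with every $I_s$. We also use the abbreviations
\[
\widehat E=-\sum_sI_sEI_s,\qquad \Gamma=\sum_sI_sG_s,\qquad G_t=\sum_st_sG_s,\qquad |G|^2=\sum_s|G_s|^2 .
\]
The definitions, \eqref{hess} and \eqref{eqphi} give
\begin{equation}\label{basic}
\begin{gathered}
\tr E=-\delta P,\qquad Sp=Ep+(\tfrac12P-\gamma)p,\qquad SI_sp=EI_sp-(\tfrac12P+\gamma)I_sp,\\
\nabla P=2Ep+(P-2\gamma)p+2I_tp,\qquad \nabla f=\tfrac12(Ep+fp+I_tp)-\nu p,\\
b=\Gamma+\tfrac k2fp+(1-\tfrac k2)I_tp,\qquad \sum_st_s\ip{\nabla t_s}p=\ip{G_t}p+\tfrac12|t|^2P .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:divE}
We have $\nabla^*E=-2aEp-\frac12\widehat Ep-3\Gamma+2\delta(zp-I_tp)+(m-1)\nu p$.
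\end{lemma}

\begin{proof}
By \eqref{hess} we have $\nabla^*(I_sp)=mt_s$, and the Clifford relations give $\sum_sI_sI_tI_s=(k-2)I_t$. Together with \eqref{comm} and \eqref{basic}, this yields
\begin{align*}
\nabla^*S&=-m(w-\nu)p-a\nabla P+(m+3k-1)p-3b,\\
\nabla^*(p\otimes p)&=Ep+(\triangle\phi+\tfrac12P-\gamma)p-I_tp,\\
\nabla^*\sum_sI_sp\otimes I_sp&=-\widehat Ep+k(\tfrac12P+\gamma)p+(m-k+2)I_tp .
\end{align*}
To get $\nabla^*E$, combine these lines with the weights $1,-\frac12,\frac12$, add $\nabla f$, and insert \eqref{basic}. The coefficients of $Ep$, $\widehat Ep$, $\Gamma$ and $\nu p$ are as stated. The coefficient of $I_tp$ is $-2a+\frac m2+k-1=-2\delta$. The remaining multiple of $p$ is
\[
-mz-a(P-2\gamma)-\tfrac12\triangle\phi+\tfrac{k-1}4P-(k-1)\gamma=\big(2a-\tfrac m2-k+1\big)z=2\delta z .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:four}
The following identities hold:
\begin{align}
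\nabla^*_\beta(fEp)&=f|E|^2+\tfrac12|Ep|^2-f\ip{\widehat Ep+3\Gamma}p+\tfrac12\ip{Ep}{I_tp}\label{v1}\\
&\qquad+\delta fP(3z+\tfrac14P)+\nu\big((m-1)fP-\ip{Ep}p\big),\notag\\
\nabla^*_\beta(EI_tp)&=\sum_s\ip{EI_sp}{G_s}-\tfrac12f\ip{\widehat Ep}p+\ip{Ep-3\Gamma}{I_tp}-3\delta|t|^2P,\label{v2}\\
\nabla^*_\beta G_t&=|G|^2+\tfrac12f\ip\Gamma p+\ip{\tfrac14Ep-\Gamma}{I_tp}+(m\nu-\tfrac12\delta P)|t|^2,\label{v3}\\
\nabla^*_\beta(Pp)&=2\ip{Ep}p-(m+2)zP+(a-\tfrac12)P^2 .\label{v4}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{v1} is $f\ip{\nabla^*E+\beta Ep}p+f\ip ES+\ip{Ep}{\nabla f}$. We insert Lemma~\ref{l:divE}, \eqref{basic} and
\[
\ip ES=|E|^2+\tfrac12\ip{Ep}p-\tfrac12\ip{\widehat Ep}p+\delta\gamma P .
\]

The left side of \eqref{v2} is the sum of the three terms
\begin{align*}
\ip{\nabla^*E+\beta Ep}{I_tp}&=-\ip{Ep+\tfrac12\widehat Ep+3\Gamma}{I_tp}-2\delta|t|^2P,\\
\sum_s\ip{EI_sp}{\nabla t_s}&=\sum_s\ip{EI_sp}{G_s}+\ip{Ep}{I_tp}-\tfrac12\ip{\widehat Ep}{fp-I_tp},\\
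\tr\big(EI_t(S-I_t)\big)&=\ip{Ep}{I_tp}-\delta|t|^2P .
\end{align*}
In the last line we used $\tr(EI_tE)=\tr(EI_t)=\tr(EI_t\Pi)=0$, which holds because $I_t$ and $I_t\Pi$ are skew.

For \eqref{v3}, equations \eqref{comm} and \eqref{eqphi} give $\triangle t_s=-m(w-\nu)t_s-2a\ip{\nabla t_s}p$. By \eqref{basic} and the relation $I_tI_r=-I_rI_t-2t_r$,
\begin{align*}
\sum_st_s\nabla^*(\nabla t_s-t_sp)&=-(2a+1)\big(\ip{G_t}p+\tfrac12|t|^2P\big)-\big(m(w-\nu)+\triangle\phi\big)|t|^2,\\
\sum_st_s\nabla^*(fI_sp)&=\tfrac12\ip{Ep}{I_tp}+(mf+\tfrac12P)|t|^2,\\
\sum_st_s\nabla^*(I_sI_tp)&=\ip\Gamma{I_tp}-2\ip{G_t}p-(\tfrac k2P+\triangle\phi)|t|^2 .
\end{align*}
Combining these lines with the weights $1,\frac12,-\frac12$ and using \eqref{eqphi}, we find
\[
\sum_st_s\nabla^*G_s=-2a\ip{G_t}p+\ip{\tfrac14Ep-\tfrac12\Gamma}{I_tp}+(m\nu-\tfrac12\delta P)|t|^2 .
\]
Now \eqref{v3} follows by adding $\beta\ip{G_t}p$ and
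\[
\sum_s\ip{\nabla t_s}{G_s}=|G|^2+\ip{G_t}p+\tfrac12\ip\Gamma{fp-I_tp}.
\]
Finally, \eqref{v4} follows from the formula for $\nabla P$ in \eqref{basic}.
\end{proof}

\begin{thrm}\label{t:div}
The field $Z=fEp-2EI_tp+6G_t$ satisfies
\begin{multline}\label{div}
\nabla^*_\beta Z=f|E|^2+\tfrac12|Ep|^2-2\sum_s\ip{EI_sp}{G_s}+6|G|^2\\
+\delta P\big(f(3z+\tfrac14P)+3|t|^2\big)+\nu\big((m-1)fP-\ip{Ep}p+6m|t|^2\big).
\end{multline}
If $\delta\ge0$ and $0\le\nu<1$, then
\begin{equation}\label{ineq}
\nabla^*_\beta\Big(Z+\frac{6\delta}{m+2}Pp\Big)\ \ge\ w|E|^2+2|G|^2+\delta P^2+\nu P .
\end{equation}
\end{thrm}

\begin{proof}
The identity is the combination of \eqref{v1}, \eqref{v2} and \eqref{v3} with the weights $1,-2,6$.

For the inequality we split $f|E|^2$ according to $f=1+w+\frac14P$. Since $P|E|^2\ge\sum_s|EI_sp|^2$,
\[
\tfrac14P|E|^2-2\sum_s\ip{EI_sp}{G_s}+6|G|^2\ge\sum_s\big|\tfrac12EI_sp-2G_s\big|^2+2|G|^2\ge2|G|^2 .
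\]
Since $f\ge1$ and $\nu<1$,
\[
\tfrac12|Ep|^2-\nu\ip{Ep}p+(m-1)\nu fP\ge\big(m-\tfrac32\big)\nu P\ge\nu P .
\]
Next, $w>0$ gives
\[
f(3z+\tfrac14P)=6z-\tfrac12P+3z^2+wP+\tfrac1{16}P^2\ge6z-\tfrac12P .
\]
Put $c=6\delta/(m+2)$, so that $c\le\delta$. Adding $c$ times \eqref{v4} cancels the term $6\delta zP$. Apart from $w|E|^2$ and non-negative multiples of $|t|^2$, there remains
\[
|E|^2+2c\ip{Ep}p+\big(c(a-\tfrac12)-\tfrac12\delta\big)P^2=|E+c\,p\otimes p|^2+\big(c(a-\tfrac12-c)-\tfrac12\delta\big)P^2 .
\]
As $k\ge3$, we have $a-\frac12-c\ge\frac{m+2k-4}4\ge\frac{m+2}4$. Hence the coefficient of $P^2$ is at least $\delta$.
\end{proof}

\subsection{The case of arbitrary torsion}

\begin{prop}\label{p:lich}
Let $u$ solve \eqref{eq} on a qc manifold with $n\ge2$. Put $\theta=\frac{n+2}{n-1}$ and $\beta=\frac{(4n+1)a-1}{2n+1}$. Then
\[
\nabla^*_\beta\Big((S_{[-1]}+\theta B)p-\big(1-\tfrac a{2n}\big)Pp\Big)\ \ge\ KP^2+\frac{2n+1}{2n}\Big(\frac n{n+2}\mathcal L(p,p)-\frac\lambda aP\Big),
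\]
where
\[
K=\frac{(a+1)\big((16n+5)a-(16n^2+24n+11)\big)}{8(2n+1)(n+2)} .
\]
\end{prop}

\begin{proof}
Let $c=\frac{2n+1}{2n}$, $\alpha=\beta/2$ and $S_0=S_{[-1]}+B$. From \eqref{hess} and \eqref{eqphi},
\begin{align*}
\ip{\nabla\triangle\phi}p&=\big(1-\tfrac a{2n}\big)P\triangle\phi+aP^2-\tfrac\lambda aP-2aS_0(p,p),\\
\nabla^*_\beta(Pp)&=cP\triangle\phi+2S_0(p,p)+2\alpha P^2 .
\end{align*}
We use \eqref{divSS}. The terms $P\triangle\phi$ cancel, and the divergence in the statement equals
\begin{multline*}
|S_{[-1]}|^2+2(\alpha-a-1)S_{[-1]}(p,p)+\theta|B|^2+2(\theta\alpha-a-1)B(p,p)\\
+\Big(ca-2\alpha\big(1-\tfrac a{2n}\big)\Big)P^2+c\Big(\tfrac n{n+2}\mathcal L(p,p)-\tfrac\lambda aP\Big).
\end{multline*}
The $[-1]$-part and the trace-free $[3]$-part of $p\otimes p$ have squared norms $\frac34P^2$ and $\frac{n-1}{4n}P^2$. After completing the two squares, the coefficient of $P^2$ is
\[
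-c\alpha^2+\frac{(4n+1)a-1}{2n}\,\alpha+ca-\frac{(2n+1)^2}{4n(n+2)}(a+1)^2 .
\]
We insert the value of $\alpha$ and use $((4n+1)a-1)^2+4(2n+1)^2a=(a+1)((4n+1)^2a+1)$. The coefficient becomes
\[
\frac{a+1}{8n(2n+1)}\Big((4n+1)^2a+1-\frac{2(2n+1)^3}{n+2}(a+1)\Big)=K .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}
Multiply \eqref{ineq} by $e^{\beta\phi}$ and integrate over $M$. The left side integrates to zero, so
\[
E=0,\qquad G=0,\qquad \delta P^2=\nu P=0 .
\]
Thus $u$ is constant unless $\delta=\nu=0$.

The remaining case $(q,\lambda)=(q^*,\lambda^*)$ is known. By \cite[Theorem 1.3]{IMV3}, on a compact locally 3-Sasakian manifold other than the unit sphere, a conformal factor giving constant qc-scalar curvature is constant. On the spheres the classification is that of \cite{IMV1,IMV3,L}, and it also follows quickly from our formula. Indeed, \eqref{hess}, $E=0$ and $G=0$ form a closed system of ordinary differential equations for $(\phi,p,t)$ along horizontal curves. Any two points are joined by such a curve, so a solution is determined by $(\phi,p,t)$ at one point. At a maximum point of $\phi$ we have $p=0$, $t=0$, and $w\ge1$ by \eqref{eqphi}. For the solution \eqref{std} the maximum of $w$ is $(1+r)/(1-r)$, and the isometries preserving $H$ act transitively. Hence $u$ has the same data at that point as a standard solution, and the two coincide.

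For the optimality statement let $q<q^*$, and consider the quotient
\begin{equation}\label{quot}
\frac{\|\nabla u\|_2^2+\lambda\|u\|_2^2}{\|u\|_{q+1}^2}.
\end{equation}
It has a non-negative minimizer, by compactness of the subcritical Folland--Stein embedding. By subelliptic regularity and the strong maximum principle, a multiple of the minimizer is a smooth positive solution of \eqref{eq}. On the sphere a linear function $\varphi$ satisfies $-\triangle\varphi=m\varphi$. The second variation of \eqref{quot} at a constant in the direction $\varphi$ is therefore a positive multiple of $m-\lambda(q-1)$. If $\lambda>m/(q-1)$, the minimizer is not constant.\qed

\subsection{Proof of Theorem~\ref{t:lich} and Corollary~\ref{c:sob}}
The condition $q<q_n$ says that $K>0$ in Proposition~\ref{p:lich}. By \eqref{lich},
\[
\tfrac n{n+2}\mathcal L(p,p)\ge4nP\ge\tfrac\lambda aP .
\]
Integration against $e^{\beta\phi}$ gives $P=0$, which proves the theorem.

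For the corollary take $\lambda=4n/(q-1)$, with $q<q^*$ or $q<q_n$, respectively. The minimizer of \eqref{quot} is constant by Theorem~\ref{t:main} or Theorem~\ref{t:lich}, and this is the stated inequality. The endpoint exponents follow by continuity. The optimality on the sphere follows from the second variation computed above.\qed

\subsection{Proof of Theorem~\ref{t:counter}}
Take $\Psi$ and $\ell$ from Proposition~\ref{p:Psi}. By \eqref{varL}, the structure $\eta_\varepsilon$ satisfies \eqref{lich} strictly for all small $\varepsilon>0$.

We find the solution by a Lyapunov--Schmidt reduction, cf.\ \cite{AM}. Put $v=e^{(n+1)\varepsilon\Psi}u$. By the conformal covariance of $-\triangle+\frac{n+1}{4(n+2)}Scal$, equation \eqref{eq} for $\eta_\varepsilon$ is equivalent to the following equation on the standard sphere:
\begin{equation}\label{pert}
(-\triangle+\lambda^*)v=\mathcal N(v):=e^{\varepsilon\Psi}\Big(\frac{n+1}{4(n+2)}Scal_\varepsilon-\lambda\Big)v+e^{(n+1)(q^*-q)\varepsilon\Psi}v^q .
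\end{equation}
For $(\varepsilon,q,\lambda)=(0,q^*,\lambda^*)$ it is solved by every $V_\tau$.

Let $\mathcal X$ be the Banach space of continuous invariant functions on the sphere. The operator $(-\triangle+\lambda^*)^{-1}$ is compact on $\mathcal X$. The kernel in $\mathcal X$ of
\[
L_\tau=-\triangle+\lambda^*-q^*V_\tau^{q^*-1}
\]
is spanned by $\dot V_\tau=\partial_\tau V_\tau$. Indeed, a dilation reduces this to $\tau=1$, where $L_1=-\triangle-4n$. The eigenvalues of $-\triangle$ are $4(ij+ni+(n+1)j)$, $i\ge j\ge0$, with eigenfunctions that are spherical harmonics of degree $i+j$. So the kernel of $L_1$ consists of the linear functions, and the invariant ones are the multiples of $\mathrm{Re}\,\zeta_{n+1}$.

For $\tau\in J=[\ell/2,2\ell]$ consider the system
\begin{equation}\label{LS}
v=(-\triangle+\lambda^*)^{-1}\big(\mathcal N(v)+\mu\dot V_\tau\big),\qquad\int(v-V_\tau)\dot V_\tau\,dv=0
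\end{equation}
in the unknowns $(v,\mu)\in\mathcal X\times\mathbb R$, $v>0$. At $(\varepsilon,q,\lambda)=(0,q^*,\lambda^*)$ its linearization at $(V_\tau,0)$ is Fredholm of index zero. It is also injective. If $L_\tau\varphi=\mu\dot V_\tau$, pairing with $\dot V_\tau$ gives $\mu=0$, and then the orthogonality condition gives $\varphi=0$.

By the implicit function theorem, \eqref{LS} has a solution $(v,\mu)$ near $(V_\tau,0)$ which depends smoothly on $\tau\in J$ and on $(\varepsilon,q,\lambda)$ near $(0,q^*,\lambda^*)$. Since $1\notin J$, the function $v$ is positive and non-constant.

Set $(q,\lambda)=(q^*,\lambda^*)$. Differentiate \eqref{LS} at $\varepsilon=0$, apply $-\triangle+\lambda^*$, and pair with $\dot V_\tau$. By \eqref{var},
\[
\mu\int\dot V_\tau^2\,dv=(n+1)\varepsilon\int(\triangle\Psi+4n\Psi)V_\tau\dot V_\tau\,dv+O(\varepsilon^2)=-\frac{n+1}2\,\varepsilon\,\mathcal F'(\tau)+O(\varepsilon^2).
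\]
By Proposition~\ref{p:Psi}, $\mathcal F'$ takes both signs on $J$. So for each small $\varepsilon>0$ the function $\tau\mapsto\mu$ takes both signs on $J$. By continuity the same is true for all $(q,\lambda)$ close enough to $(q^*,\lambda^*)$. At a zero of $\mu$ the function $v$ solves \eqref{pert}, and it is smooth by subelliptic regularity. Finally, $u=e^{-(n+1)\varepsilon\Psi}v$ is uniformly close to $V_\tau$, hence non-constant.\qed

\end{document}
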